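\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\SOP}{\mathrm{SOP}}
\newcommand{\NSOP}{\mathrm{NSOP}}

\title[On $n$-$\eth$-independence and $\SOP_{2^{n+1}+1}$]
{On $n$-$\eth$-independence and $\SOP_{2^{n+1}+1}$: a short proof}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Mutchnik proved that symmetry or transitivity of the independence relation
$\ind^{\eth^{n}}$ implies $\NSOP_{2^{n+1}+1}$, and that this bound cannot be
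lowered. We give a short, self-contained proof. The bound for symmetry comes
from splitting a coheir sequence into its even and odd terms. This works
uniformly in $n$, and uses neither extension properties of $\ind^{\eth^n}$ nor
the equality of $n$-$\eth$-forking and $n$-$\eth$-dividing. Sharpness comes
from one inequality about triangles in directed metric spaces.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the relationship between independence and the strong order
properties of Shelah (\cite{She96}). A \emph{$k$-cycle} of a relation $R(x,y)$
is a sequence $\{a_i\}_{i\in\mathbb{Z}/k\mathbb{Z}}$, possibly with
repetitions, such that $R(a_i,a_{i+1})$ holds for all $i$.

\begin{definition}
Let $k\geq 3$. A theory has $\SOP_k$ if some definable relation $R(x,y)$
without $k$-cycles admits a sequence $\{a_i\}_{i<\omega}$ with
$\models R(a_i,a_j)$ whenever $i<j$. If there is no such relation, the theory
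is $\NSOP_k$.
\end{definition}

Shelah shows in \cite{She96} that $\SOP_{k+1}$ implies $\SOP_k$. The bottom of
this hierarchy has a good theory of independence. Kaplan and Ramsey
(\cite{KR20}, \cite{KR21}) prove that Kim-independence is symmetric and
transitive in $\NSOP_1$ theories, and $\NSOP_1=\NSOP_2=\NSOP_3$ by theorems of
Mutchnik (\cite{NSOP2}) and Chernikov (\cite{Che26}). One level up, Mutchnik
shows in \cite{GFA} that symmetry of Conant-independence implies $\NSOP_4$.
The standard examples at the higher levels are the generic directed graphs
without short cycles (\cite{She96}) and the generic bounded integer-valued
metric spaces (\cite{CW04}, \cite{CT16}).

To reach these levels, Mutchnik introduces in \cite{Mut23} a sequence of
relations $\ind^{\eth^n}$. The first is forking-independence, and each later
one is defined from the Morley sequences of its predecessor
(Definition \ref{eth}). We give a new proof of his main result, together with
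its version for transitivity (Theorems 1.2 and 4.4 of \cite{Mut23}):

\begin{theorem}[Mutchnik]\label{main}
Let $n\geq 1$.
\begin{enumerate}
\item Every theory in which $\ind^{\eth^n}$ is symmetric, left transitive or
right transitive is $\NSOP_{2^{n+1}+1}$.
\item In some theory with $\SOP_{2^{n+1}}$, the relation $\ind^{\eth^n}$ has
all three of these properties.
\end{enumerate}
Hence, for each of the three properties, the greatest $k$ for which it can hold
in an $\NSOP_k$ theory with $\SOP_{k-1}$ is $2^{n+1}+1$.
\end{theorem}

The only earlier proof we know of is the one in \cite{Mut23}. For symmetry, it
first establishes right and left extension for $\ind^{\eth^n}$, and deduces by
the Erd\H{o}s--Rado theorem that $n$-$\eth$-forking equals $n$-$\eth$-dividing
when $n\geq2$. It then examines a minimal dependent configuration in a
Skolemized indiscernible sequence, with a separate argument for $n=1$. We need
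none of these steps. The relation $a\ind^{\eth^n}_M b$ survives when a
realization of a coheir is added to $a$. In \cite{Mut23}, following
\cite{NSOP2}, this is shown by substituting elements of $M$ into a dividing
formula. We observe that the substitution can be made in every term of a
disjunction, so that it applies to forking directly. Under symmetry we may then
add the terms of a coheir sequence alternately to the two sides, and the odd
terms are independent from the even terms. Mutchnik's doubling argument, which
we reprove as Lemma \ref{cycle}, turns this into a cycle.

For sharpness, \cite{Mut23} analyzes the standard examples, by a case study of
metric amalgams in one example and of chains of directed distances in another.
We use the second example, and we keep the idea of \cite{Mut23} that distances
double from each level of independence to the next. The simplification is to
record the distance in \emph{both} directions. The structure is then governed
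by a lower bound on the perimeter of a triangle, and one short lemma
(Lemma \ref{glue}) both constructs the theory and supplies the nondividing that
we need. We do not revisit the other examples, which Theorem \ref{main} does
not require.

Section 2 contains the definitions and two lemmas on coheirs. Section 3 proves
part (2) of Theorem \ref{main}. Section 4, which is independent of Section 3,
proves part (1). For transitivity we follow the construction of \cite{Mut23},
arranged to treat the left and right cases together.

\section{Definitions and basic properties}

We work in a monster model of a complete theory $T$, and $M,M'$ denote small
elementary submodels. When we consider a formula $\varphi(x,b)$ over $M$, the
tuple $b$ is finite and $\varphi(x,y)$ may have parameters in
$M$.\footnote{It makes no difference whether these parameters are listed in
$b$. By Lemma \ref{coheir}(2) and monotonicity, appending a fixed tuple from
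$M$ to every term of a sequence does not affect whether it is an
$\ind^{\eth^k}$-Morley sequence over $M$.}
A formula $\varphi(x,b)$ is \emph{inconsistent along} $\{b_i\}_{i<\omega}$ if
$\{\varphi(x,b_i)\}_{i<\omega}$ is inconsistent.

\begin{definition}[\cite{Mut23}]\label{eth}
A formula $\varphi(x,b)$ \emph{$0$-$\eth$-divides} over $M$ if it is
inconsistent along some $M$-indiscernible sequence starting with $b$. For
$k\geq 0$, continue as follows.
\begin{enumerate}
\item A formula \emph{$k$-$\eth$-forks} over $M$ if it implies a finite
disjunction of formulas that $k$-$\eth$-divide over $M$. We write
$a\ind^{\eth^k}_M b$ if no formula of $\tp(a/Mb)$ does so.
\item An \emph{$\ind^{\eth^k}$-Morley sequence} over $M$ is an
$M$-indiscernible sequence $\{b_i\}_{i<\omega}$ such that
$b_i\ind^{\eth^k}_M b_{<i}$ for all $i$.
\item A formula $\varphi(x,b)$ \emph{$(k+1)$-$\eth$-divides} over $M$ if it is
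inconsistent along every $\ind^{\eth^k}$-Morley sequence over $M$ starting
with $b$.
\end{enumerate}
\end{definition}

It is immediate that $\ind^{\eth^k}$ is invariant under automorphisms, and
that $a\ind^{\eth^k}_M b$ holds exactly when it holds for all finite subtuples
of $a$ and $b$. In particular, it is monotone.

\begin{definition}
A relation $\ind$ over models is \emph{symmetric} if $a\ind_M b$ implies
$b\ind_M a$. It is \emph{right transitive} if, for $M\prec M'$,
\[
a\ind_M M' \ \text{ and }\ a\ind_{M'}b \quad\text{imply}\quad a\ind_M b,
\]
and \emph{left transitive} if, for $M\prec M'$,
\[
M'\ind_M b \ \text{ and }\ a\ind_{M'}b \quad\text{imply}\quad a\ind_M b.
\]
\end{definition}

We write $a\ind^u_M b$ when $\tp(a/Mb)$ is finitely satisfiable in $M$. Recall
that a partial type finitely satisfiable in $M$ extends to a global type $q$
finitely satisfiable in $M$. If $B\supseteq M$ and $b_i\models q|_{Bb_{<i}}$
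for $i<\omega$, then $\{b_i\}_{i<\omega}$ is $B$-indiscernible. A
\emph{coheir sequence} over $M$ is an $M$-indiscernible sequence with
$b_i\ind^u_M b_{<i}$ for all $i$. Thus every tuple starts a coheir sequence.

\begin{lemma}\label{coheir}
Let $k\geq 0$.
\begin{enumerate}
\item If $a\ind^u_M b$, then $a\ind^{\eth^k}_M b$. So coheir sequences are
$\ind^{\eth^k}$-Morley sequences.
\item If $a\ind^{\eth^k}_M b$ and $c\ind^u_M ab$, then $ac\ind^{\eth^k}_M b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use induction on $k$. A formula $\psi(x,e)$ that $k$-$\eth$-divides
over $M$ is inconsistent along some $M$-indiscernible sequence starting with
$e$: for $k>0$, take a coheir sequence. So it has no solution in $M$. Hence no
formula that $k$-$\eth$-forks over $M$ has a solution in $M$.

(2) Suppose that $\models\varphi(a,c,b)$ and
$\varphi(x,z,b)\vdash\bigvee_j\psi_j(x,z,e_j)$, where each disjunct
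$k$-$\eth$-divides over $M$. Choose $m$ in $M$ with $\models\varphi(a,m,b)$.
Then $\varphi(x,m,b)\vdash\bigvee_j\psi_j(x,m,e_j)$. Each $\psi_j(x,m,e_j)$
also $k$-$\eth$-divides over $M$, because it is inconsistent along any sequence
along which $\psi_j(x,z,e_j)$ is. This contradicts $a\ind^{\eth^k}_M b$.
\end{proof}

The next lemma is used only for left transitivity. It is a standard argument;
compare Fact 4.3 of \cite{Mut23}.

\begin{lemma}\label{heir}
If $k\geq1$ and $b\ind^u_M a$, then $a\ind^{\eth^k}_M b$.
\end{lemma}

\begin{proof}
Suppose that $\models\varphi(a,b)$ and
$\varphi(x,b)\vdash\bigvee_j\psi_j(x,e_j)$, and let $e$ list the $e_j$. The
partial type $\tp(b/Ma)\cup\tp(be/M)$, in variables $yw$, is finitely
satisfiable in $M$. Indeed, for $\chi(y)\in\tp(b/Ma)$ and
$\theta(y,w)\in\tp(be/M)$, the formula $\chi(y)\wedge\exists w\,\theta(y,w)$
has a solution in the model $M$. So there is an $Ma$-indiscernible coheir
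sequence $\{b^ie^i\}_{i<\omega}$ over $M$ of realizations of this type. As
$\models\varphi(a,b^0)$, there is $j$ such that $\models\psi_j(a,e^i_j)$ for
$i=0$, and hence for all $i$. Since $e^0_j\equiv_M e_j$, Lemma \ref{coheir}(1)
shows that $\psi_j(x,e_j)$ does not $k$-$\eth$-divide over $M$.
\end{proof}

For the rest of the paper, fix $n\geq1$, and put $h=2^n$ and $N=2h=2^{n+1}$.

\section{Attainability}

\begin{theorem}\label{example}
There is a theory $T_N$ with $\SOP_N$ in which $a\ind^{\eth^n}_M b$ holds if
and only if $a\cap b\subseteq M$. In particular, $\ind^{\eth^n}$ is symmetric,
left transitive and right transitive in $T_N$.
\end{theorem}

In the following definition, one should picture $d(x,y)$ as the length of a
shortest path from $x$ to $y$ in Shelah's generic directed graph without cycles
of length $\leq N$ (\cite{She96}; Example 3.8 of \cite{Mut23}). We will not use
any facts about that graph.

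\begin{definition}
A \emph{space} is a set $X$ with a function $d\colon X^2\to\{0,\ldots,N\}$
such that
\begin{enumerate}
\item[(S1)] $d(x,x)=0$, and $d(x,y)+d(y,x)=N+1$ for $x\neq y$;
\item[(S2)] $d(x,z)\leq d(x,y)+d(y,z)$.
\end{enumerate}
For $C\subseteq X$, put $d_C(x,y)=\min_{c\in C}\,(d(x,c)+d(c,y))$, where
$\min\emptyset=\infty$. A \emph{pair between} $A$ and $B$ is an element of
$(A\times B)\cup(B\times A)$.
\end{definition}

By (S1), distinct points have distance at least $1$. Given (S1), condition
(S2) says exactly that every triangle has perimeter at least $N+1$:
\[
d(x,y)+d(y,z)+d(z,x)\geq N+1\qquad\text{for distinct }x,y,z.
\]
Since $N+1=2h+1$, this is automatic for a triangle with two sides of length at
least $h$. That is the reason for the next lemma. Amalgams that keep new
distances near a middle value are also used in \cite{Mut23} and, for metric
spaces, in the ``magic completion'' of \cite{ABH17}.

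\begin{lemma}\label{glue}
Let $A$ and $B$ be spaces that agree on $C=A\cap B$. Then $d$ can be extended
to $A\cup B$ so that \textup{(S1)} holds and, for each pair $(x,y)$ between
$A\setminus C$ and $B\setminus C$,
\begin{equation}\label{cross}
d(x,y)\leq d_C(x,y),\quad\text{with equality if } d(x,y)<h.
\end{equation}
Every such extension makes $A\cup B$ a space.
\end{lemma}

\begin{proof}
Let $a\in A\setminus C$ and $b\in B\setminus C$. For $c,c'\in C$, applying
(S2) in $B$ and then in $A$ gives
\[
d(a,c)+d(c,b)+d(b,c')+d(c',a)\geq d(a,c)+d(c,a)=N+1.
\]
So $d_C(a,b)+d_C(b,a)\geq N+1$. If one of these two numbers is at most $h$,
use it as the distance in that direction, and define the reverse distance by
(S1). Otherwise put $d(a,b)=h$ and $d(b,a)=h+1$. In either case \eqref{cross}
holds in both directions.

Now take any extension satisfying (S1) and \eqref{cross}, and a triangle
contained in neither $A$ nor $B$. If it has a vertex in $C$, its perimeter is
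at least $N+1$ by (S1) and the inequality in \eqref{cross}. Otherwise, after
exchanging $A$ and $B$ if necessary, its perimeter is
$d(a,a')+d(a',b)+d(b,a)$, with $a,a'\in A\setminus C$ and $b\in B\setminus C$.
We are done if the last two terms are both at least $h$. If $d(a',b)<h$, then
\[
d(a,a')+d(a',b)=d(a,a')+d_C(a',b)\geq d_C(a,b)\geq d(a,b),
\]
so the perimeter is at least $d(a,b)+d(b,a)=N+1$. If $d(b,a)<h$, then
$d(b,a)+d(a,a')\geq d(b,a')$ in the same way, with the same conclusion.
\end{proof}

So the finite spaces form a Fra\"iss\'e class, in the finite language with a
binary relation for each value of $d$. Let $T_N$ be the theory of its limit.
By Fra\"iss\'e's theorem (\cite{Hod93}, Theorems 7.1.2 and 7.4.1) and
compactness, $T_N$ eliminates quantifiers, and any small space extending a
subset $B$ of the monster model embeds into the monster model over $B$.

The relation $d(x,y)=1$ witnesses $\SOP_N$. An $N$-cycle would give
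$d(a_0,a_1)+d(a_1,a_0)\leq N$ with $a_0\neq a_1$, contrary to (S1). On the
other hand, $\omega$ is a space under $d(i,j)=1$ and $d(j,i)=N$ for $i<j$.

\begin{definition}
A pair $(x,y)$ \emph{passes through} $C$ if $d(x,y)=d_C(x,y)$. For $r\geq1$,
we write $A\ind^{[r]}_C B$ if every pair $(x,y)$ between $A$ and $B$ with
$d(x,y)<r$ passes through $C$.
\end{definition}

Thus $A\ind^{[1]}_C B$ just says that $A\cap B\subseteq C$. A pair with an
endpoint in $C$ always passes through $C$. We use two further facts, the first
from (S2) and the second from Lemma \ref{glue}.
\begin{enumerate}
\item[(P)] If $d(x,y)=d(x,z)+d(z,y)$, and $(x,z)$ or $(z,y)$ passes through
$C$, then so does $(x,y)$.
\item[(E)] For all $a$, $B$ and $C$ there is $a'\equiv_C a$ with
$a'\ind^{[h]}_C B$.
\end{enumerate}

\begin{proposition}\label{double}
Let $0\leq k\leq n$ and $r=2^{n-k}$. In $T_N$, if $a\ind^{[r]}_M b$, then
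$a\ind^{\eth^k}_M b$.
\end{proposition}

\begin{proof}
We use induction on $k$, and may take $a$ and $b$ finite. Suppose that
$\models\varphi(a,b)$ and $\varphi(x,b)\vdash\bigvee_j\psi_j(x,f_j)$. By (E),
we may move $a$ over $Mb$ so that $a\ind^{[h]}_{Mb}f_j$ for all $j$. Let
$\psi(x,e)$ be a disjunct that $a$ satisfies. We will show that it does not
$k$-$\eth$-divide over $M$.

First, $a\ind^{[r]}_M e$. Indeed, a pair between $a$ and $e$ of distance $<r$
passes through a point $z\in Mb$. The part between $a$ and $z$ has distance
$<r$, so it passes through $M$, and (P) applies.

Suppose $k=0$, so that $r=h$. Let $\{e_i\}_{i<\omega}$ be $M$-indiscernible
with $e_0=e$. Take an abstract copy $Ma'$ of the space $Ma$ over $M$, meeting
$B=M\cup\bigcup_i e_i$ only in $M$. Between $a'$ and each $e_i$, copy the
distances between $a$ and $e$. This is unambiguous: if coordinate $s$ of $e_i$
equals coordinate $t$ of $e_j$, then coordinates $s$ and $t$ of $e$ are equal
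by indiscernibility. Condition (S1) holds because $a\cap e\subseteq M$, and
\eqref{cross} holds because $a\ind^{[h]}_M e$ and $e_i\equiv_M e$. By
Lemma \ref{glue} we have a space, which we embed into the monster model over
$B$. Then $a'e_i\equiv_M ae$, so $\models\psi(a',e_i)$ for all $i$.

Suppose $k>0$, so that $2r\leq h$. By (E), choose $e_i\equiv_{Ma}e$ with
$e_i\ind^{[h]}_{Ma}e_{<i}$ for $i<\omega$. By Ramsey's theorem, we may pass to
a subsequence in which the distances between $e_i$ and $e_j$ are the same for
all $j<i$. It is $Ma$-indiscernible by quantifier elimination, and we may
assume $e_0=e$. For $j<i$, a pair between $e_i$ and $e_j$ of distance $<2r$
passes through a point of $Ma$. One of its two parts has distance $<r$, and
this part passes through $M$, since $a\ind^{[r]}_M e_i$ and
$a\ind^{[r]}_M e_j$. By (P), $e_i\ind^{[2r]}_M e_{<i}$. So by induction,
$\{e_i\}_{i<\omega}$ is an $\ind^{\eth^{k-1}}$-Morley sequence over $M$, and
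$\models\psi(a,e_i)$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
If $a\cap b\subseteq M$, then $a\ind^{\eth^n}_M b$ by the case $k=n$ of
Proposition \ref{double}. For the converse, it suffices to show that $x=c$
$k$-$\eth$-divides over $M$ for every element $c\notin M$ and every $k$. For
$k=0$, this holds because $\tp(c/M)$ is not algebraic. If it holds for $k$,
then an $\ind^{\eth^k}$-Morley sequence over $M$ starting with $c$ has second
term different from $c$, so it holds for $k+1$.
\end{proof}

\section{Bounds for symmetry and transitivity}

We return to an arbitrary theory $T$.

\begin{theorem}\label{symm}
If $\ind^{\eth^n}$ is symmetric, then $T$ is $\NSOP_{N+1}$.
\end{theorem}

Given a relation $R(x,y)$ definable over $M$, let $x\to_r y$ be the formula
saying that there are $x=z_0,z_1,\ldots,z_r=y$ with $R(z_i,z_{i+1})$ for all
$i<r$. An \emph{$R$-chain over $M$} is an $M$-indiscernible sequence
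$\{c_i\}_{i<\omega}$ with $\models R(c_i,c_j)$ for $i<j$. The following is a
contrapositive form of Lemma 4.2 of \cite{Mut23}, and its proof uses the same
idea.

\begin{lemma}\label{cycle}
Let $\{c_i\}_{i<\omega}$ be an $R$-chain over $M$, and let $k\geq0$,
$\ell=2^k$ and $r\geq1$. Suppose that $c_{i-1}\to_r a_i\to_r c_i$ for
$1\leq i\leq\ell$, and that
$a_1\ldots a_\ell\ind^{\eth^k}_M c_0\ldots c_\ell$. Then $R$ has a
$(2\ell r+1)$-cycle.
\end{lemma}

\begin{proof}
We use induction on $k$. Put $\bar c=c_0\ldots c_\ell$. By hypothesis, the
formula
\[
\varphi(\bar x,\bar c)=\bigwedge_{i=1}^{\ell}\,(c_{i-1}\to_r x_i\to_r c_i)
\]
does not $k$-$\eth$-divide over $M$.

If $k=0$, it is consistent along $\{c_{2i}c_{2i+1}\}_{i<\omega}$. So
$c_2\to_r a'\to_r c_1$ for some $a'$, and $R(c_1,c_2)$ closes a
$(2r+1)$-cycle.

If $k>0$, it is consistent along an $\ind^{\eth^{k-1}}$-Morley sequence
$\bar c,\bar c',\ldots$ over $M$. Let $\bar a'$ satisfy
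$\varphi(\bar x,\bar c)\wedge\varphi(\bar x,\bar c')$. For odd $i<\ell$,
\[
c_{i-1}\to_r a'_i\to_r c'_i\to_r a'_{i+1}\to_r c_{i+1},
\]
so $c_{i-1}\to_{2r}c'_i\to_{2r}c_{i+1}$. By monotonicity,
\[
c'_1c'_3\ldots c'_{\ell-1}\ind^{\eth^{k-1}}_M c_0c_2\ldots c_\ell.
\]
Now apply the induction hypothesis to the chain $\{c_{2i}\}_{i<\omega}$, with
$\ell/2$ and $2r$ in place of $\ell$ and $r$.
\end{proof}

In particular, $R$ has an $(N+1)$-cycle as soon as some $R$-chain over $M$
satisfies
\begin{equation}\label{evenodd}
c_1c_3\ldots c_{N-1}\ind^{\eth^n}_M c_0c_2\ldots c_N.
\end{equation}
This is the lemma for the chain $\{c_{2i}\}_{i<\omega}$, with $a_i=c_{2i-1}$,
$k=n$ and $r=1$.

\begin{proof}[Proof of Theorem \ref{symm}]
Suppose $\models R(a_i,a_j)$ for $i<j<\omega$; we must find an $(N+1)$-cycle.
Let $M$ contain the $a_i$ and the parameters of $R$. Let $q$ be the global
limit type of the $a_i$ along a nonprincipal ultrafilter on $\omega$, and take
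a coheir sequence $c_i\models q|_{Mc_{<i}}$. Since $R(a_m,x)\in q$, we have
$\models R(a_m,c_i)$ for all $m$ and $i$. Hence $R(x,c_i)\in q$, and
$\models R(c_j,c_i)$ for $i<j$. Replacing $R$ by its converse, which has cycles
of the same lengths, we see that $\{c_i\}_{i<\omega}$ is an $R$-chain over $M$.

Put $E_j=\{c_i: i\leq j,\ i\equiv j \bmod 2\}$. Then
$E_1\ind^{\eth^n}_M E_0$ by Lemma \ref{coheir}(1). For every $j\geq1$,
\[
E_j\ind^{\eth^n}_M E_{j-1}
\ \Longrightarrow\ E_{j-1}\ind^{\eth^n}_M E_j
\ \Longrightarrow\ E_{j+1}\ind^{\eth^n}_M E_j,
\]
first by symmetry and then by Lemma \ref{coheir}(2) with $c=c_{j+1}$. So all
these statements hold, and the middle one for $j=N$ is \eqref{evenodd}.
\end{proof}

Transitivity also yields \eqref{evenodd}, by means of the towers of Skolem
hulls from the proof of Theorem 4.4 of \cite{Mut23}.

\begin{theorem}\label{trans}
If $\ind^{\eth^n}$ is left transitive or right transitive, then $T$ is
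$\NSOP_{N+1}$.
\end{theorem}

\begin{proof}
Suppose again that $\models R(a_i,a_j)$ for $i<j<\omega$. Skolemize $T$, with
constants for the parameters of $R$. Let $\mathbb{Q}'$ be a copy of
$\mathbb{Q}$ placed above $\mathbb{Q}$. Take
$\{c_i\}_{i\in\mathbb{Q}+\mathbb{Q}'}$ indiscernible in the Skolemized
language, with $\models R(c_i,c_j)$ for $i<j$. Put
$a=c_1c_3\ldots c_{N-1}$ and $b=c_0c_2\ldots c_N$.

Let $F$ be either the even or the odd members of $\{0,\ldots,N\}$, and let $e$
be whichever of $a,b$ has its indices outside $F$. For $0\leq j\leq N+1$, let
$M_j\models T$ be the Skolem hull of the $c_s$ with $s$ in
\[
S_j=(-\infty,0)\ \cup\bigcup_{i\in F,\ i<j}[i,i+1)\ \cup\ \mathbb{Q}'.
\]
Then $M_0\prec\cdots\prec M_{N+1}$, and $\{c_i\}_{i<\omega}$ is an $R$-chain
over $M_0$.

We claim that $e\ind^u_{M_j}M_{j+1}$ for $j\leq N$. The parameters of a formula
in $\tp(e/M_{j+1})$ are generated by the $c_s$ with $s$ in some finite
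$S\subseteq S_{j+1}$, and $S$ contains no index of $e$. Each index $i\leq j$ of
$e$ can be moved slightly down into $(i-1,i)\subseteq S_j$. The indices $i>j$
lie above $S\cap\mathbb{Q}$, and can be moved, in order, to points of
$\mathbb{Q}'$ below $S\cap\mathbb{Q}'$. These moves preserve the order type
over $S$, so the resulting tuple of $M_j$ satisfies the formula.

For right transitivity, take $F$ even. The claim and Lemma \ref{coheir}(1)
give $a\ind^{\eth^n}_{M_j}M_{j+1}$. For left transitivity, take $F$ odd. The
claim and Lemma \ref{heir} give
$M_{j+1}\ind^{\eth^n}_{M_j}b$.\footnote{In this case \cite{Mut23} states the
finite satisfiability with the two sides exchanged. The construction provides
the direction in our claim, which is why Lemma \ref{heir} is needed.}
In both cases $M_{N+1}$ contains one of $a$ and $b$, so
$a\ind^{\eth^n}_{M_{N+1}}b$ by Lemma \ref{coheir}(1). Transitivity now gives
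$a\ind^{\eth^n}_{M_j}b$ for $j=N,\ldots,0$ in turn. The case $j=0$ is
\eqref{evenodd}, so $R$ has an $(N+1)$-cycle.
\end{proof}

Theorems \ref{example}, \ref{symm} and \ref{trans} prove parts (1) and (2) of
Theorem \ref{main}. Its last sentence follows because $\SOP_{k+1}$ implies
$\SOP_k$. Our arguments do not address the converse of part (1), which is
Question 4.6 of \cite{Mut23}.

\end{document}
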